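\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\snr}{\mathsf{snr}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\WF}{\mathsf{WF}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\title{Selfish Waterfilling Aligns Interference:\\ Wideband Linear Precoding Games Beyond the Uniqueness Threshold}
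\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the wideband precoding game of Scutari, Palomar and Barbarossa, each of $Q$ interfering links maximizes its own rate. Iterative waterfilling converges to a channel-diagonalizing (OFDM) equilibrium when the spectral radius $\rho$ of the interference-to-signal matrix is below one. We determine what it does for $\rho>1$, on phase-fading and line-of-sight channels in the wideband limit. Started from a small random perturbation of the flat OFDM equilibrium, the algorithm produces interference alignment, although no user knows any cross channel and no messages are exchanged between links. In every connected network with $\rho>1$, with the classical SIR-balancing power budgets and a sufficiently small step size, it reaches an approximate Nash equilibrium in which the rate of link $q$ is arbitrarily close to $\frac12\log(1+2\,\snr_q)$, whatever the number of users. For arbitrary budgets and a $3$~dB peak constraint we obtain the limiting rates explicitly. The threshold $\rho=1$ is sharp. In equal-gain networks, and more generally in networks with bottleneck links, the resulting sum rate is the Shannon sum capacity. In the equal-gain case it exceeds the best centralized OFDM allocation by a factor of order at least $Q/\log Q$.
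\end{abstract}

\section{Introduction and Motivation}

Consider $Q$ links that share $N$ subcarriers. Source $q$ sends the block $\mathbf{x}_q=\mathbf{F}_q\mathbf{s}_q$, where $\mathbf{F}_q$ is an $N\times N$ precoder, and destination $q$ observes
\begin{equation}
\mathbf{y}_q=\bH_{qq}\mathbf{x}_q+\sum_{r\neq q}\bH_{rq}\mathbf{x}_r+\mathbf{n}_q .
\label{io}
\end{equation}
Scutari, Palomar and Barbarossa \cite{SPB1,SPB2} studied the game in which each link chooses its precoder to maximize its own rate, treating interference as noise. They proved that there is always a Nash equilibrium (NE) at which all users transmit independent symbols on the subcarriers. They then analyzed this diagonal game and compared it with the best centralized power allocation. Their program leaves two questions about the matrix-valued game: 1) Where do selfish updates lead when the interference is not weak? 2) How does the outcome compare with the best that any coordinated scheme can do?

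Little is known about the first question. The convergence theory of the iterative waterfilling algorithm (IWFA) \cite{Yu,LuoPang,SPB2,SPBmimo} rests on conditions such as $\rho<1$, where $\rho$ is the spectral radius of a matrix of interference-to-signal ratios. Beyond them there are examples of multiple equilibria and of cycling \cite{Etkin,Leshem}, and simulations in which averaging restores convergence \cite{HongGarcia}. The survey \cite{HongLuo} lists the removal of the weak interference assumption as an open problem.

The benchmark for the second question changed with interference alignment \cite{CJ}, which gives every user half of the signal space. On phase-fading channels, ergodic alignment \cite{Nazer} achieves $\frac12\log(1+2\,\snr)$ per user, and Jafar \cite{Jafar} showed that this is the sum capacity of large classes of networks. Alignment on line-of-sight channels was studied in \cite{Grokop}. These schemes are designed with knowledge of the cross channels. Distributed alignment algorithms replace that knowledge by channel reciprocity or signaling, and ask each user to protect the others \cite{Gomadam,HoGesbert}. Alignment and waterfilling are commonly regarded as opposed: Gomadam, Cadambe and Jafar \cite{Gomadam} contrast the two and show, in a multi-antenna example, that a selfish update destroys alignment.

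We prove that on wideband channels selfish updates can \emph{create} alignment. Our setting is that of constant-modulus channels with equidistributed phases, which includes the phase-fading and line-of-sight models. The algorithm is the usual simultaneous IWFA with memory, applied to the full covariance matrices and started near the flat allocation. Our first contribution is to show that $\rho=1$ is an exact phase transition. For $\rho\le1$ the users stay near the flat OFDM equilibrium. For $\rho>1$ they leave it and reach an approximate NE with non-diagonal precoders, which we describe explicitly. With SIR-balancing power budgets this state is an interference alignment, in every network with $\rho>1$. Our second contribution follows by comparison with the converse of \cite{Jafar}: in many networks selfish and uncoordinated play attains the Shannon sum capacity, while even centralized OFDM can be limited to a vanishing fraction of it.

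The rate $\frac12\log(1+2\,\snr)$ and the converse are due to \cite{Nazer,Jafar}. The new result is that best responses find this operating point unaided. The proof has a linear stage followed by a saturation stage, a division familiar from phase separation with small random data (see, e.g., \cite{HLR}). Here the unknowns are noncommuting matrices and the game has no potential in general. The main step is to show that the linear stage makes them almost commute in the way that alignment requires.

Section \ref{sec:model} gives the model. Section \ref{sec:main} states the main theorem, and Section \ref{sec:phys} explains its mechanism. Section \ref{sec:good} compares the rates with OFDM and with capacity. Section \ref{sec:concl} concludes, and the proofs are in the appendices.

\section{System Model and Problem Formulation}\label{sec:model}

For $N\times N$ matrices, $\tr$ denotes the trace \emph{divided by $N$}, and $\|\bB\|=(\tr \bB^H\bB)^{1/2}$. Functions act on Hermitian matrices through their eigenvalues, and $[x]_a^b$ is $x$ clipped to $[a,b]$. Logarithms are natural.

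\subsection{System model}

We read (\ref{io}) in the frequency domain, after removal of a cyclic prefix, so that $\bH_{rq}=\operatorname{diag}(H_{rq}(k))_{k=1}^N$. Transmit powers and noise variances are absorbed in the channels. Thus $\mathbf{n}_q$ is white circular Gaussian noise of unit variance, and the transmit covariance is $\bX_q=\mathbf{F}_q\mathbf{F}_q^H$. The number $Q\ge 2$ is fixed and $N\to\infty$. We assume the following.

\smallskip\noindent\textbf{A.1} Codebooks are Gaussian and interference is treated as noise. As in \cite{SPB1}, link $q$ knows only $\bH_{qq}$ and the covariance of the interference plus noise at its receiver.

\smallskip\noindent\textbf{A.2} The gains $|H_{qq}(k)|^2=\snr_q>0$ and $|H_{rq}(k)|^2=\inr_{rq}$ do not depend on $k$ or $N$. The $Q\times Q$ matrix $\bA$ with entries
\[
a_{qr}=\inr_{rq}/\snr_q\quad(r\ne q),\qquad a_{qq}=0,
\]
is irreducible. We denote by $\rho$ its spectral radius and by $\mathbf v>0$ its Perron vector, with $\bA\mathbf v=\rho\mathbf v$ and $\max_qv_q=1$.

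\smallskip\noindent\textbf{A.3} Let $\mathcal L=\{(q,r):a_{qr}>0\}$ and $\phi_{qr}(k)=\arg H_{rq}(k)-\arg H_{qq}(k)$. These phases are jointly equidistributed: for every nonzero $g\in\mathbb Z^{\mathcal L}$,
\begin{equation}
\frac1N\sum_{k=1}^N\exp\Big(j\sum_{(q,r)\in\mathcal L}g_{qr}\phi_{qr}(k)\Big)\longrightarrow0\qquad(N\to\infty).
\label{weyl}
\end{equation}

If the channels are random and independent of the users' initializations, convergence in probability in (\ref{weyl}) suffices, by passing to almost surely convergent subsequences. Two standard models satisfy \textbf{A.3}.
\begin{itemize}
\item \emph{Phase fading.} The phases are independent and uniform over links and subcarriers. Then (\ref{weyl}) is the law of large numbers.
\item \emph{Line of sight.} Each channel has one tap, and the delays $\tau_{rq}$ are independent and uniform on $\{0,\dots,D_N\}$, with $D_N\to\infty$ and $D_N/N\to0$. For large $N$ the sum in (\ref{weyl}) vanishes unless $\sum g_{qr}(\tau_{rq}-\tau_{qq})=0$, an event of probability at most $1/(D_N+1)$. The cost of the cyclic prefix tends to zero.
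\end{itemize}

The transmitters are subject to two constraints.

\smallskip\noindent\textbf{Co.1} Average power: $\tr\bX_q=1$. (A selfish user always spends its whole budget.)

\smallskip\noindent\textbf{Co.2} Peak power per transmit direction: $\bX_q\preceq\kappa\bI$. We consider $\kappa=\infty$, meaning no constraint, and $\kappa=2$, meaning a $3$~dB limit.

\smallskip\noindent
Let $\mathscr X_\kappa=\{\bX:\mathbf 0\preceq\bX\preceq\kappa\bI,\ \tr\bX=1\}$. No spectral mask is imposed.

\subsection{Problem formulation: the game and its best-response dynamics}

Put $\bU_{qr}=\operatorname{diag}(e^{j\phi_{qr}(k)})_{k=1}^N$. The interference plus noise covariance, referred to the input of link $q$, and the rate of that link are
\begin{equation}
\bZ_q=\snr_q^{-1}\bI+\sum_ra_{qr}\bU_{qr}\bX_r\bU_{qr}^H,\qquad
R_q=\tr\log(\bZ_q+\bX_q)-\tr\log\bZ_q .
\label{rate}
\end{equation}
In game $\mathscr G$, each user $q$ maximizes $R_q$ over $\bX_q\in\mathscr X_\kappa$. For $\kappa=\infty$ this is game $\mathscr G_1$ of \cite{SPB1} without masks.

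\begin{definition}
A profile $\bX=(\bX_q)_{q=1}^Q$ is an $\eta$-NE if no user can raise its rate by more than $\eta$ by changing its own covariance within $\mathscr X_\kappa$.
\end{definition}

For Hermitian $\bB$ let $\Pi(\bB)=[\bB+\mu\bI]_0^\kappa$, where $\mu$ is chosen so that $\tr\Pi(\bB)=1$. The best response of user $q$ is the waterfilling solution $\WF_q(\bX)=\Pi(-\bZ_q)$; see Lemma \ref{lem:basic}. The flat profile $\bX_q=\bI$ is always a NE, with rates
\[
R_q^{\rm flat}=\log\Big(1+\frac1{\snr_q^{-1}+\sum_ra_{qr}}\Big).
\]

We study the simultaneous IWFA with memory \cite{SPB2}, in matrix form \cite{SPBmimo}, with step size $\alpha\in(0,1)$:
\begin{equation}
\bX_q(t+1)=(1-\alpha)\bX_q(t)+\alpha\,\WF_q(\bX(t)),\qquad
\bX_q(0)=\Pi(\bI+\varepsilon\bW_q).
\label{iwfa}
\end{equation}
The $\bW_q$ are independent matrices of the Gaussian unitary ensemble. That is, they are Hermitian, and the entries on and above the diagonal are independent centered Gaussians of variance $1/N$, real on the diagonal and circular above it. The initialization uses neither channel knowledge nor common randomness. We write
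\[
\lambda=1-\alpha+\alpha\rho .
\]

\section{Emergence of Interference Alignment}\label{sec:main}

For $\rho>1$, the system
\begin{equation}
\delta_q=\min\Big\{1,\ \sum_ra_{qr}\delta_r\Big\},\qquad q=1,\dots,Q,
\label{delta}
\end{equation}
has exactly one solution with all $\delta_q>0$ (Appendix \ref{app:scalar}). Define
\begin{equation}
R_q^\star=\frac12\log\Big(1+\frac{1+\delta_q}{\snr_q^{-1}+\sum_ra_{qr}(1-\delta_r)}\Big)
+\frac12\log\Big(1+\frac{1-\delta_q}{\snr_q^{-1}+\sum_ra_{qr}(1+\delta_r)}\Big).
\label{Rstar}
\end{equation}
In particular, when the total interference at each receiver is at least as strong as its signal, we have
\begin{equation}
\sum_ra_{qr}\ge1\ \ \forall q\quad\Longrightarrow\quad
\delta_q=1\ \text{ and }\ R_q^\star=\tfrac12\log(1+2\,\snr_q)\ \ \forall q .
\label{full}
\end{equation}

\begin{theorem}\label{thm:main}
Consider the IWFA (\ref{iwfa}) under \textbf{A.1}--\textbf{A.3}.
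\begin{enumerate}
\item If $\rho\le1$, then for all $N$ and $t$,
\[
\max_q\|\bX_q(t)-\bI\|/v_q\le\lambda^t\max_q\|\bX_q(0)-\bI\|/v_q,\qquad\text{with }\lambda\le1 .
\]
\item Let $\rho>1$, and assume one of the following:
\begin{align}
&\kappa=\infty,\quad\text{the row sums of $\bA$ are equal},\quad \alpha<2/(1+\rho);\tag{C1}\label{C1}\\
&\kappa=2,\quad\text{with no further condition on $\bA$ or $\alpha$}.\tag{C2}\label{C2}
\end{align}
There are deterministic integers $T_\varepsilon$, with $T_\varepsilon\sim\log(1/\varepsilon)/\log\lambda$ as $\varepsilon\to0$, that have the following property. For every $\eta>0$ there is $\ell_0$ such that, for every $L\ge\ell_0$ and every sufficiently small $\varepsilon>0$, with probability tending to one as $N\to\infty$, the following hold at all times $t\in[T_\varepsilon+\ell_0,\,T_\varepsilon+L]$:
\begin{enumerate}
\item[(a)] $|R_q(\bX(t))-R_q^\star|\le\eta$ for every $q$;
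\item[(b)] $\bX(t)$ is an $\eta$-NE of $\mathscr G$;
\item[(c)] there are Hermitian matrices $\bS_q$, independent of $t$, with $\bS_q^2=\bI$ and $|\tr\bS_q|\le\eta$, such that
\[
\|\bX_q(t)-(\bI+\delta_q\bS_q)\|\le\eta\quad\forall q,\qquad
\|\bU_{qr}\bS_r\bU_{qr}^H+\bS_q\|\le\eta\quad\forall(q,r)\in\mathcal L .
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix \ref{app:main}. Part 1 is the contraction argument of \cite{SPB2,SPBmimo}, included to show that the threshold is sharp.
\end{proof}

When all $\delta_q=1$, statement (c) is interference alignment. Up to the error $\eta$, user $q$ transmits in the $+1$ eigenspace of $\bS_q$, which has dimension about $N/2$. All its interferers arrive in the $-1$ eigenspace.

\medskip\noindent\textbf{Remark 1 -- Every network with $\rho>1$ is covered.}
Changing the power budgets conjugates $\bA$ by a positive diagonal matrix, and so leaves $\rho$ unchanged. Multiplying the budget of each user $q$ by $v_q$ makes all row sums equal to $\rho$. These are the classical SIR-balancing powers \cite{Zander}. Hence, for every set of path gains with $\rho>1$, there are budgets for which (\ref{C1}) and (\ref{full}) apply. Plain waterfilling then gives each link $\frac12\log(1+2\,\snr_q)$. Nothing in the constraints or in the algorithm tells the users to occupy half of the signal space. Condition (\ref{C2}) allows arbitrary budgets.

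\medskip
The window in Theorem \ref{thm:main} is arbitrarily long, but finite. The users can also terminate the algorithm by a local rule, without knowing $T_\varepsilon$.

\begin{corollary}\label{cor:stop}
In part 2 of Theorem \ref{thm:main}, suppose that all row sums of $\bA$ are at least one. Let user $q$ note the first time $t_q$ at which $\|\bX_q(t)-\bI\|>1/2$, and keep its covariance fixed from time $t_q+L$ on. For every $\eta>0$, every sufficiently large $L$ and then every sufficiently small $\varepsilon$, the following holds with probability tending to one as $N\to\infty$. All users stop, the final profile is an $\eta$-NE, and each final rate is within $\eta$ of $\frac12\log(1+2\,\snr_q)$.
\end{corollary}

\begin{proof}
See Appendix \ref{app:stop}.
\end{proof}

\noindent\textbf{Remark 2 -- Comparison with the diagonal structure.}
Theorem 1 of \cite{SPB1} rests on the fact that diagonal precoding is a best response to diagonal precoding. Thus (\ref{iwfa}) never leaves the diagonal profiles if it starts there. On our channels the uniqueness condition of \cite{SPB1}, with all subcarriers retained, reads $\rho<1$. As soon as $\rho>1$, a small perturbation carries the algorithm from the flat NE to a state that the diagonal game does not describe.

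\medskip\noindent\textbf{Remark 3 -- Finite constellations.}
The second game of \cite{SPB1} uses the gap approximation, with gaps $\Gamma_q\ge1$. For a given $\bX_q$, the best precoder makes the mean square error matrix diagonal \cite[Appendix A]{SPB1}. The payoff is then (\ref{rate}) with $\snr_q$ replaced by $\snr_q/\Gamma_q$, and hence $a_{qr}$ by $\Gamma_qa_{qr}$. Theorem \ref{thm:main} applies after this substitution. A larger gap therefore triggers alignment at a lower interference level.

\section{Physical Interpretation of the Dynamics}\label{sec:phys}

\noindent\textbf{Linear stage.}
While all modes are active, waterfilling cancels the fluctuations of the interference. The best response sets the correlation between subcarriers $k\neq l$ to
\[
-\sum_ra_{qr}\,e^{j(\phi_{qr}(k)-\phi_{qr}(l))}\,[\bX_r]_{kl}.
\]
Each pair of subcarriers thus runs its own power iteration across the network. Growth is fastest when all relative cross channels on $l$ are the negatives of those on $k$, up to one phase rotation per user. These are the complementary pairs of ergodic alignment \cite{Nazer}. No user can recognize such a pair from its own direct channel, but the iteration amplifies these pairs until they dominate.

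\medskip\noindent\textbf{Saturation stage.}
By then the perturbation of user $q$ is proportional to a matrix $\bG_q$, and every $\bG_r$ appears at receiver $q$ as approximately $-\bG_q$. All subsequent covariances of user $q$ are approximately functions of $\bG_q$. Waterfilling moves power from the negative to the positive eigenspace of $\bG_q$. This clears the positive eigenspaces at the other receivers, so the other users are led to do the same. The matrix $\bS_q$ of Theorem \ref{thm:main} is $\sign(\bG_q)$.

\section{How Good Is the Aligned Equilibrium?}\label{sec:good}

First, the instability benefits every user.

\begin{proposition}\label{prop:pareto}
If $\rho>1$, then $R_q^\star>R_q^{\rm flat}$ for all $q$.
\end{proposition}

\begin{proof}
See Appendix \ref{app:props}.
\end{proof}

For example, with balanced powers the rate at $\rho=1$ is below one bit at every SNR. Just above $\rho=1$ it is $\frac12\log(1+2\,\snr_q)$. Stronger cross channels can therefore raise the rates of all selfish users by an unbounded factor.

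Next we compare with coordinated schemes. Let $C_\Sigma$ be the Shannon sum capacity per subcarrier of (\ref{io}), with arbitrary codes and decoders, global channel knowledge and average power constraints only. The first bound below is the bottleneck argument of \cite{Jafar}.

\begin{proposition}\label{prop:bounds}
Let $\snr_q=\snr$ for all $q$, and let $N$ be arbitrary.
\begin{enumerate}
\item For every permutation $q\mapsto r(q)$ with all $a_{q\,r(q)}>0$,
\[
C_\Sigma\le\frac Q2\log(1+2\,\snr)+\frac12\sum_q|\log a_{q\,r(q)}| .
\]
\item If $a_{qr}\ge1$ for all $r\ne q$, every diagonal profile has $\sum_qR_q\le\log(1+Q\,\snr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix \ref{app:props}.
\end{proof}

Together with Theorem \ref{thm:main} and (\ref{full}), this answers question 2) for the following networks.

\begin{corollary}\label{cor:cap}
Let $\snr_q=\snr$ for all $q$, and let $\rho>1$. Suppose that $a_{q\,r(q)}=1$ for all $q$, for some permutation $r(\cdot)$, the other cross gains being arbitrary. Under (\ref{C1}) or (\ref{C2}), the sum rate of the IWFA in Theorem \ref{thm:main} and in Corollary \ref{cor:stop} is at least $C_\Sigma-Q\eta$.
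\end{corollary}

\noindent\textbf{Example 1:} \emph{Equal gains.}
Let $Q\ge3$, $\inr_{rq}=\snr_q=\snr$, $\kappa=\infty$ and $\alpha<2/Q$. Then $\rho=Q-1$, and the limiting sum rates in nats are as follows.
\begin{center}
\begin{tabular}{ll}
\hline
Flat NE & at most $Q/(Q-1)$\\
Best centralized OFDM allocation & at most $\log(1+Q\,\snr)$\\
Selfish IWFA (\ref{iwfa}) & $\frac Q2\log(1+2\,\snr)$\\
Shannon sum capacity & $\frac Q2\log(1+2\,\snr)$\\
\hline
\end{tabular}
\end{center}
The second line is the Pareto benchmark used in \cite{SPB1}. The selfish algorithm exceeds it by a factor of order at least $Q/\log Q$ at fixed SNR, and by at least $Q/2$ as $\snr\to\infty$.

\medskip\noindent\textbf{Example 2:} \emph{Dense networks.}
In the phase-fading model, let $\snr_q=\snr$, and draw the $\inr_{rq}$ independently from a law whose support contains $\snr$. Jafar \cite{Jafar} proved that $C_\Sigma/Q\to\frac12\log(1+2\,\snr)$ in probability as $Q\to\infty$, for the ergodic capacity. Each $a_{qr}$ exceeds $1/2$ with a fixed positive probability. Hence, with probability tending to one, $\bA$ is irreducible and all its row sums exceed one. Under (\ref{C2}) the IWFA therefore attains the asymptotic capacity per user.

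\section{Conclusions}\label{sec:concl}

On wideband constant-modulus channels, the condition $\rho<1$ marks a real transition of iterative waterfilling. Above it, selfish users who see only their own interference covariance can leave OFDM, align their interference, and reach an approximate equilibrium that is capacity achieving in many networks.

The result is asymptotic: first $N\to\infty$, then $\varepsilon\to0$. We have not estimated the bandwidth needed and make no claim that it is practical. We have not proved that the unstopped iteration stays aligned for all time, nor that an exact NE lies near the aligned state. These points remain open, as do initializations far from the flat profile, unbalanced budgets without a peak constraint, and channels whose magnitudes vary across the band.

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

We first collect standard facts and prove part 1. For part 2 we analyze the linearized iteration, reduce the nonlinear iteration to a scalar recursion, and solve that recursion.

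\subsection{Preliminaries and part 1}

\begin{lemma}\label{lem:basic}
(i) $\Pi$ is the Euclidean projection onto $\mathscr X_\kappa$. It is therefore nonexpansive, and $\Pi(\bB+c\bI)=\Pi(\bB)$ for real $c$. For $\bZ\succ\mathbf0$, the matrix $\Pi(-\bZ)$ maximizes $\tr\log(\bZ+\bX)$ over $\mathscr X_\kappa$.

(ii) If $f$ is Lipschitz on an interval containing the spectra of the Hermitian matrices $\bB$ and $\bC$, then $\|f(\bB)-f(\bC)\|\le\Lip(f)\|\bB-\bC\|$.
\end{lemma}

\begin{proof}
(i) Let $\bX^*=[\mu\bI-\bZ]_0^\kappa$ with $\tr\bX^*=1$. Let $\mathbf M$ be $\mu\bI-\bZ-\bX^*$ or, when $\bZ\succ\mathbf 0$, the matrix $(\bZ+\bX^*)^{-1}-\mu^{-1}\bI$. In both cases $\mathbf M$ commutes with $\bX^*$. It is nonpositive on the kernel of $\bX^*$, nonnegative on the eigenspace of eigenvalue $\kappa$, and zero on the other eigenspaces. So $\tr\mathbf M(\bX-\bX^*)\le0$ for all $\bX\in\mathscr X_\kappa$. Since $\tr(\bX-\bX^*)=0$, these are the optimality conditions of the two convex problems.

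(ii) With orthonormal eigenpairs $(b_i,\mathbf u_i)$ of $\bB$ and $(c_l,\mathbf u'_l)$ of $\bC$, we have $N\|f(\bB)-f(\bC)\|^2=\sum_{i,l}|f(b_i)-f(c_l)|^2|\mathbf u_i^H\mathbf u'_l|^2$. Compare with $f(s)=s$.
\end{proof}

By (i),
\begin{equation}
\|\WF_q(\bX)-\WF_q(\bX')\|\le\sum_ra_{qr}\|\bX_r-\bX'_r\| .
\label{lip}
\end{equation}
Taking $\bX'_r=\bI$ and using $\bA\mathbf v=\rho\mathbf v$ proves part 1.

The logarithm is $\snr_q$-Lipschitz on $[\snr_q^{-1},\infty)$, and $|\tr\bB|\le\|\bB\|$. By (ii), $R_q$ is therefore Lipschitz in $(\bX_q,\bZ_q)$ uniformly in $N$, and
\begin{equation}
\text{the gain of user $q$ from any deviation is at most }\ \snr_q\|\WF_q(\bX)-\bX_q\| .
\label{gain}
\end{equation}
From now on $\rho>1$, so that $\lambda>1$.

\subsection{The linearized iteration}

Introduce a variable $z_{qr}$ for each $(q,r)\in\mathcal L$, and let $m=|\mathcal L|$. Let $\mathcal P$ be the space of $Q$-tuples $b=(b^{(1)},\dots,b^{(Q)})$ of real polynomials in these variables. Let $\|b\|^2$ be the sum of the squares of all coefficients. Multiplication by $z_{qr}$ is an isometry of $\mathcal P$. Put
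\[
p_{qr}=\frac{a_{qr}v_r}{\rho\,v_q},\qquad\beta=\frac{\alpha\rho}{\lambda}\in(0,1).
\]
The matrix $(p_{qr})$ is stochastic and irreducible. Let $(\pi_q)$ be its stationary distribution, which is positive. With $e_q$ the $q$-th unit vector, define $b_q^t\in\mathcal P$ and $\mathcal E_t$ by
\begin{equation}
b_q^0=e_q/v_q,\qquad b_q^{t+1}=(1-\beta)b_q^t+\beta\sum_rp_{qr}z_{qr}b_r^t,\qquad
\mathcal E_t=\sum_q\pi_q\|b_q^t\|^2 .
\label{poly}
\end{equation}

\begin{lemma}\label{lem:linear}
The sequence $\mathcal E_t$ is nonincreasing, and $\|b_q^t\|^2\ge Q^{-1}(t+1)^{-m}$. As $t\to\infty$,
\[
\frac{\|b_q^t\|^2}{\mathcal E_t}\to1\quad\forall q,\qquad
d_t:=\max_{(q,r)\in\mathcal L}\bigg\|\frac{b_q^t}{\|b_q^t\|}-z_{qr}\frac{b_r^t}{\|b_r^t\|}\bigg\|\to0 .
\]
\end{lemma}

\begin{proof}
The coefficients of $b_q^t$ are nonnegative. Their sum is a convex combination of the numbers $1/v_r\ge1$, and at most $Q(t+1)^m$ of them are nonzero. The Cauchy--Schwarz inequality gives the lower bound.

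For a convex combination in a Hilbert space, $\|\sum_i\theta_i\xi_i\|^2=\sum_i\theta_i\|\xi_i\|^2-\sum_{i<l}\theta_i\theta_l\|\xi_i-\xi_l\|^2$. Apply this to (\ref{poly}), keep only the differences involving the first term, and sum against $\pi$. This gives
\begin{equation}
\mathcal E_t-\mathcal E_{t+1}\ge\beta(1-\beta)\sum_{(q,r)\in\mathcal L}\pi_qp_{qr}\|b_q^t-z_{qr}b_r^t\|^2 .
\label{dissip}
\end{equation}

We claim that $\mathcal E_{t+1}/\mathcal E_t\to1$, and use the binomial argument familiar from ratio limit theorems for lazy random walks. Let $c_q^i$ solve (\ref{poly}) with $\beta$ replaced by $1$. Then $c_q^i$ is homogeneous of degree $i$, $\|c_q^i\|\le1/v_{\min}$, and
\[
b_q^t=\sum_{i=0}^tB_t(i)\,c_q^i,\qquad B_t(i)=\binom ti\beta^i(1-\beta)^{t-i}.
\]
Different degrees are orthogonal. Hence $\mathcal E_t=\sum_iB_t(i)^2k_i$, where $k_i=\sum_q\pi_q\|c_q^i\|^2\le v_{\min}^{-2}$. Fix $\gamma\in(0,\beta)$. For $(\beta-\gamma)(t+1)\le i\le t$,
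\[
\frac{B_{t+1}(i)}{B_t(i)}=\frac{(1-\beta)(t+1)}{t+1-i}\ge\frac{1-\beta}{1-\beta+\gamma}.
\]
By Hoeffding's inequality, the smaller values of $i$ have total mass at most $e^{-ct}$ under $B_t$, for some $c>0$ and all large $t$. Therefore
\[
\mathcal E_{t+1}\ge\Big(\frac{1-\beta}{1-\beta+\gamma}\Big)^2\big(\mathcal E_t-v_{\min}^{-2}e^{-ct}\big).
\]
Since $\mathcal E_t\ge Q^{-1}(t+1)^{-m}$ and $\gamma$ is arbitrary, the claim follows.

Now (\ref{dissip}) gives $\|b_q^t-z_{qr}b_r^t\|=o(\sqrt{\mathcal E_t})$ for every $(q,r)\in\mathcal L$. By irreducibility, the norms $\|b_q^t\|$ differ from one another by $o(\sqrt{\mathcal E_t})$. Both limits follow.
\end{proof}

\subsection{Gaussian matrices associated with polynomials}

For subcarriers $k,l$ put $z_{qr}(k,l)=-e^{j(\phi_{qr}(k)-\phi_{qr}(l))}$. For $b\in\mathcal P$ define the matrix $\bW[b]$ by
\[
\bW[b]_{kl}=\sum_{i=1}^Qb^{(i)}(z(k,l))\,[\bW_i]_{kl}.
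\]
It is Hermitian because the coefficients of $b$ are real. It is linear in $b$, and
\begin{equation}
\bW[z_{qr}b]=-\bU_{qr}\bW[b]\bU_{qr}^H .
\label{conj}
\end{equation}
Let $\nu$ be the semicircle law on $[-2,2]$, which has unit variance, and let $\|\cdot\|_\nu$ be the norm of $L^2(\nu)$. Write $\bB\approx\bC$ if $\|\bB-\bC\|\to0$ in probability as $N\to\infty$, all other parameters being fixed.

\begin{lemma}\label{lem:rmt}
Let $\|b\|=1$ and $\bG=\bW[b]$.

(i) If $f$ has polynomial growth and finitely many discontinuities, then $\tr f(\bG)\to\int f\,d\nu$ in probability. In particular, $\|\bW[b']\|\to\|b'\|$ in probability for every $b'\in\mathcal P$.

(ii) Let $f$ be Lipschitz, and let $g=[f+\mu]_0^\kappa$ satisfy $\int g\,d\nu=1$. Then $\Pi(f(\bG))\approx g(\bG)$.
\end{lemma}

\begin{proof}
(i) The entries of $\bG$ on and above the diagonal are independent centered Gaussians. Their variances are $N^{-1}\sum_i|b^{(i)}(z(k,l))|^2\le C_b/N$. Expand the squared moduli into monomials in the $z_{qr}^{\pm1}$. The constant term is $\|b\|^2=1$. By (\ref{weyl}), the average over $l$ of every other monomial tends to zero, uniformly in $k$. Thus the variances in each row sum to $1+o(1)$, uniformly over the rows.

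Wigner's moment argument \cite[Section 2.1]{AGZ} now applies. The bound $C_b/N$ alone implies that the variance of $\tr\bG^n$ tends to zero. It also implies that only closed walks traversing each edge of a tree twice contribute to the limit of its mean. For each such shape of walk, allowing repeated vertex labels changes the contribution by $O(1/N)$. Summing out one leaf at a time then gives a factor $1+o(1)$ per edge. So the moments converge in probability to those of $\nu$, and (i) follows.

(ii) By (i), replacing $f(s)$ with $f([s]_{-2}^2)$ changes $f(\bG)$ and $g(\bG)$ by matrices $\approx\mathbf0$. As $\Pi$ is nonexpansive, we may assume that $f$ is bounded. Let $K=1+\sup f-\inf f$. We have $\Pi(f(\bG))=g_N(\bG)$ with $g_N=[f+\mu_N]_0^\kappa$. Each of $g_N$ and $g$ is at most $1$ somewhere, and hence takes values in $[0,K]$. Moreover $g_N-g$ has constant sign. Therefore
\[
\|g_N(\bG)-g(\bG)\|^2\le K\,|\tr g_N(\bG)-\tr g(\bG)|=K\,|1-\tr g(\bG)|\to0
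\]
in probability.
\end{proof}

\subsection{Reduction to a scalar recursion}

Define
\[
\sigma_*=\frac{\sqrt{\pi_{\min}}}{4\rho},\qquad\sigma_t=\varepsilon\lambda^t\sqrt{\mathcal E_t},\qquad
T=T_\varepsilon=\min\{t\ge0:\sigma_{t+1}>\sigma_*\},
\]
with $\varepsilon$ so small that $\sigma_0\le\sigma_*$. Since $Q^{-1}(t+1)^{-m}\le\mathcal E_t\le\mathcal E_0$, the time $T$ is finite and $T\sim\log(1/\varepsilon)/\log\lambda$. Since $\sigma_{T+1}\le\lambda\sigma_T$, the number $\sigma:=\sigma_T$ lies in the fixed interval $\Sigma=[\sigma_*/\lambda,\sigma_*]$.

Put $\bY_q(t)=\varepsilon\lambda^tv_q\bW[b_q^t]$. By (\ref{poly}) and (\ref{conj}), $\bY_q(0)=\varepsilon\bW_q$ and
\[
\bY_q(t+1)=(1-\alpha)\bY_q(t)+\alpha\bB_q(t),\qquad\bB_q(t)=-\sum_ra_{qr}\bU_{qr}\bY_r(t)\bU_{qr}^H .
\]
We claim that
\begin{equation}
\bX_q(t)\approx\bI+\bY_q(t),\qquad0\le t\le T .
\label{linstage}
\end{equation}
For $t\le T$, the matrix $\bY_q(t)$ has the form $\bW[b]$ with $\|b\|\le v_q\sigma_t/\sqrt{\pi_{\min}}\le v_q/(4\rho)$. Hence $\bB_q(t)$ has this form with $\|b\|\le1/4$. Whenever $\|b\|\le1/4$, the function $1+\|b\|s$ has $\nu$-mean one and maps $[-2,2]$ into $[0,2]$. Lemma \ref{lem:rmt} then gives $\Pi(\bI+\bW[b])\approx\bI+\bW[b]$. This proves (\ref{linstage}) for $t=0$. If (\ref{linstage}) holds at $t<T$, then by Lemma \ref{lem:basic}(i),
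\[
\WF_q(\bX(t))\approx\Pi(\bI+\bB_q(t))\approx\bI+\bB_q(t),
\]
so it holds at $t+1$.

To continue beyond $T$, define functions on $\mathbb R$ by $x_q^0(s)=1+\sigma v_q[s]_{-2}^2$ and
\begin{equation}
w_q^\ell(s)=\Big[\mu_q^\ell-\sum_ra_{qr}x_r^\ell(-s)\Big]_0^\kappa,\qquad
x_q^{\ell+1}=(1-\alpha)x_q^\ell+\alpha w_q^\ell,
\label{scalar}
\end{equation}
where $\mu_q^\ell$ is chosen so that $\int w_q^\ell\,d\nu=1$. By induction, $x_q^\ell$ is bounded, nonnegative and nondecreasing, has $\nu$-mean one, and satisfies $\Lip(x_q^\ell)\le\sigma_*v_q\lambda^\ell$. Set
\[
\zeta_q^\ell(s)=\snr_q^{-1}+\sum_ra_{qr}x_r^\ell(-s),\qquad\bG_q=\bW\big[b_q^T/\|b_q^T\|\big].
\]
Write $\bB\simeq\bC$ if, for each $\gamma>0$ and all sufficiently small $\varepsilon$, $\Pr(\|\bB-\bC\|>\gamma)\to0$ as $N\to\infty$. This relation is transitive and is implied by $\approx$.

\begin{lemma}\label{lem:reduction}
We have $\bU_{qr}\bG_r\bU_{qr}^H\simeq-\bG_q$ for $(q,r)\in\mathcal L$. For every fixed $\ell\ge0$ and every $q$,
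\[
\bX_q(T+\ell)\simeq x_q^\ell(\bG_q),\qquad
\bZ_q(T+\ell)\simeq\zeta_q^\ell(\bG_q),\qquad
\WF_q(\bX(T+\ell))\simeq w_q^\ell(\bG_q).
\]
\end{lemma}

\begin{proof}
By (\ref{conj}) and Lemma \ref{lem:rmt}(i), $\|\bG_q+\bU_{qr}\bG_r\bU_{qr}^H\|$ converges in probability to a number at most $d_T$. By Lemma \ref{lem:linear}, $d_T\to0$ as $\varepsilon\to0$. This proves the first claim.

By (\ref{linstage}), $\bX_q(T)\approx\bI+\sigma v_q(\|b_q^T\|/\sqrt{\mathcal E_T})\bG_q$. The ratio in parentheses tends to one as $\varepsilon\to0$, and $\bG_q\approx[\bG_q]_{-2}^2$. Hence $\bX_q(T)\simeq x_q^0(\bG_q)$.

Suppose that $\bX_r(T+\ell)\simeq x_r^\ell(\bG_r)$ for all $r$. The Lipschitz bound on $x_r^\ell$ does not depend on $\varepsilon$. So Lemma \ref{lem:basic}(ii) gives, for $(q,r)\in\mathcal L$,
\[
\bU_{qr}\bX_r(T+\ell)\bU_{qr}^H\simeq x_r^\ell(\bU_{qr}\bG_r\bU_{qr}^H)\simeq x_r^\ell(-\bG_q).
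\]
Summing over $r$ with weights $a_{qr}$ gives the statement for $\bZ_q$. By Lemmas \ref{lem:basic}(i) and \ref{lem:rmt}(ii),
\[
\WF_q(\bX(T+\ell))\simeq\Pi(-\zeta_q^\ell(\bG_q))\approx w_q^\ell(\bG_q).
\]
Now (\ref{iwfa}) and (\ref{scalar}) give $\bX_q(T+\ell+1)\simeq x_q^{\ell+1}(\bG_q)$.
\end{proof}

\subsection{Solution of the scalar recursion}\label{app:scalar}

We first treat (\ref{delta}). The map $\Phi(\mathbf y)=(1-\alpha)\mathbf y+\alpha\min(\mathbf1,\bA\mathbf y)$ is continuous and order preserving on $[0,1]^Q$. Its fixed points are the solutions of (\ref{delta}) in this cube. For $0<c\le1$ we have $\Phi(c\mathbf v)\ge c\mathbf v$. Hence $\Phi^\ell(c\mathbf v)$ increases to a positive fixed point.

This fixed point is unique among positive vectors. Otherwise there are two, $\boldsymbol\delta$ and $\boldsymbol\delta'$, with $\theta=\min_q\delta_q/\delta'_q<1$. At a minimizing index $q$ we have $\delta_q<1$, so
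\[
\delta_q=(\bA\boldsymbol\delta)_q\ge\theta(\bA\boldsymbol\delta')_q\ge\theta\delta'_q=\delta_q .
\]
Thus every $r$ with $a_{qr}>0$ is also minimizing. By irreducibility all indices are, and $\bA\boldsymbol\delta=\boldsymbol\delta$. A positive eigenvector must have eigenvalue $\rho>1$, a contradiction.

\begin{lemma}\label{lem:scalar}
Let $x_q^\infty(s)=1+\delta_q\sign(s)$. Under (\ref{C1}) or (\ref{C2}),
\[
\lim_{\ell\to\infty}\ \sup_{\sigma\in\Sigma}\ \|x_q^\ell-x_q^\infty\|_\nu=0\qquad\forall q .
\]
\end{lemma}

\begin{proof}[Proof under (\ref{C2})]
Write $x_q^\ell=1+y_q^\ell$. If all $y_r^\ell$ are odd, the water level $\mu_q^\ell=1+\sum_ra_{qr}$ gives $w_q^\ell=1+[\sum_ra_{qr}y_r^\ell]_{-1}^1$, which has mean one. So oddness is preserved, and for $0<s\le2$ we have $\mathbf y^\ell(s)=\Phi^\ell(\sigma s\,\mathbf v)$. This vector lies between $\Phi^\ell(\sigma_*s\,\mathbf v/\lambda)$ and $\boldsymbol\delta$. The former tends to $\boldsymbol\delta$, and dominated convergence finishes the proof.
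\end{proof}

\begin{proof}[Proof under (\ref{C1})]
Here $\mathbf v=\boldsymbol\delta=\mathbf 1$, and all users have the same function $x^\ell$. With $\check x(s)=x(-s)$, the function $w^\ell=[\mu^\ell-\rho\check x^\ell]_0^\infty$ is the projection in $L^2(\nu)$ of $-\rho\check x^\ell$ onto the nonnegative functions of mean one.

\emph{Step 1: descent.} Let $J(x)=\frac12\|x\|_\nu^2+\frac\rho2\langle x,\check x\rangle_\nu$. Its gradient is $x+\rho\check x$, and its Hessian has norm at most $1+\rho$. The projection inequality gives $\langle x^\ell+\rho\check x^\ell,w^\ell-x^\ell\rangle_\nu\le-\|w^\ell-x^\ell\|_\nu^2$. Hence
\[
J(x^{\ell+1})\le J(x^\ell)-\alpha\Big(1-\frac{\alpha(1+\rho)}2\Big)\|w^\ell-x^\ell\|_\nu^2 .
\]
So $J(x^\ell)$ decreases to a limit $J_\infty\ge0$, and $\|w^\ell-x^\ell\|_\nu\to0$.

\emph{Step 2: limit points.} Since $x^\ell$ is nonnegative and nondecreasing with mean one, $x^\ell(0)\le2$. Thus $w^\ell\ge\mu^\ell-2\rho$ on $s\ge0$, and $1\le\mu^\ell\le2+2\rho$. It follows that $x^\ell\le2+2\rho$. By Helly's theorem, every subsequence has a further subsequence along which $x^\ell\to\bar x$ pointwise and $\mu^\ell\to\bar\mu$. By Step 1, $\bar x(s)=[\bar\mu-\rho\bar x(-s)]_0^\infty$ for $\nu$-almost every $s$.

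For almost every $s\in(0,2)$ there are then two cases. If $\bar x(-s)=0$, then $\bar x(s)=\bar\mu$. If $\bar x(-s)>0$, then
\[
\bar x(s)+\rho\bar x(-s)=\bar\mu=\bar x(-s)+\rho\bar x(s),
\]
so $\bar x(\pm s)=\bar\mu/(1+\rho)$. By monotonicity there is $\theta\in[0,2]$ such that $\bar x$ equals $0$ on $(-2,-\theta)$, equals $\bar\mu/(1+\rho)$ on $(-\theta,\theta)$, and equals $\bar\mu$ on $(\theta,2)$. With $h=\nu((-\theta,\theta))$, we get
\[
J_\infty=J(\bar x)=\frac{\bar\mu}2,\qquad\bar\mu\Big(\frac h{1+\rho}+\frac{1-h}2\Big)=1 .
\]
As $\rho\ne1$, these equations determine $\bar\mu$ and $\theta$. Both are therefore the same for all limit points.

\emph{Step 3: $\theta=0$.} Suppose that $0<s<\theta$, and let $\Delta_\ell=x^\ell(s)-x^\ell(-s)$. By Step 2, $\Delta_\ell\to0$ and $\mu^\ell-\rho x^\ell(\pm s)\to\bar\mu/(1+\rho)>0$. Hence for large $\ell$ there is no clipping at $\pm s$, and $\Delta_{\ell+1}=\lambda\Delta_\ell$. But $\Delta_\ell\ge(1-\alpha)^\ell\Delta_0>0$ for all $\ell$, because each $w^\ell$ is nondecreasing. Since $\lambda>1$, this is a contradiction. So $\theta=0$, $\bar\mu=2$ and $J_\infty=1$.

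\emph{Step 4: uniformity.} Each $J(x^\ell)$ is continuous in $\sigma$, because projections are continuous. By Dini's theorem, $J(x^\ell)\downarrow1$ uniformly on $\Sigma$. For any $x$ of mean one,
\[
J(x)-1=\int_{s>0}\Big[\tfrac12(x+\check x-2)^2+(\rho-1)x\check x\Big]d\nu .
\]
For $x=x^\ell$ we have $x\check x\ge\check x^2$ on $s>0$. Therefore
\[
\|x^\ell-x^\infty\|_\nu^2=\int_{s>0}\big[(x^\ell-2)^2+(\check x^\ell)^2\big]d\nu
\le\max\Big\{4,\frac3{\rho-1}\Big\}\big(J(x^\ell)-1\big).\qedhere
\]
\end{proof}

\subsection{End of the proof of part 2}

Let $\zeta_q^\infty(s)=\snr_q^{-1}+\sum_ra_{qr}x_r^\infty(-s)$. Then $\int\log(1+x_q^\infty/\zeta_q^\infty)\,d\nu=R_q^\star$. Also $w_q^\ell-x_q^\ell=(x_q^{\ell+1}-x_q^\ell)/\alpha$. By Lemma \ref{lem:scalar}, we can choose $\ell_0$ such that the three quantities
\[
\Big|\int\log(1+x_q^\ell/\zeta_q^\ell)\,d\nu-R_q^\star\Big|,\qquad
\snr_q\|w_q^\ell-x_q^\ell\|_\nu,\qquad\|x_q^\ell-x_q^\infty\|_\nu
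\]
are at most $\eta/2$ for all $\ell\ge\ell_0$, all $q$ and all $\sigma\in\Sigma$.

Fix $L\ge\ell_0$, and let $\bS_q=\sign(\bG_q)$, with $\sign(0)=1$. Apply Lemma \ref{lem:reduction} and Lemma \ref{lem:rmt}(i) for the finitely many $\ell\in[\ell_0,L]$, and use the Lipschitz continuity of $R_q$. For small $\varepsilon$, with probability tending to one, at every $t=T+\ell$ we obtain
\begin{equation}
|R_q(\bX(t))-R_q^\star|\le\eta,\qquad
\snr_q\|\WF_q(\bX(t))-\bX_q(t)\|\le\eta,\qquad
\|\bX_q(t)-\bI-\delta_q\bS_q\|\le\eta .
\label{final}
\end{equation}
The first inequality is (a). The second gives (b), by (\ref{gain}).

To complete (c), note that $\tr\bS_q\to0$ by Lemma \ref{lem:rmt}(i). Choose an odd Lipschitz function $f$ with $\|f-\sign\|_\nu\le\eta/4$. By Lemmas \ref{lem:basic}(ii) and \ref{lem:reduction}, $\bU_{qr}f(\bG_r)\bU_{qr}^H\simeq-f(\bG_q)$. Moreover $\|f(\bG_q)-\bS_q\|\to\|f-\sign\|_\nu$ in probability for each $q$. The triangle inequality gives the last bound in (c). \qed

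\section{Proof of Corollary \ref{cor:stop}}\label{app:stop}

All statements below hold for small $\varepsilon$, with probability tending to one. Here $\|x_q^\infty-1\|_\nu=1$. By Lemma \ref{lem:scalar}, there is $\ell_1$, independent of $L$ and $\varepsilon$, with $\|x_q^{\ell_1}-1\|_\nu\ge3/4$ for all $q$ and all $\sigma\in\Sigma$. Take $L\ge\ell_1$.

By (\ref{linstage}), $\|\bX_q(t)-\bI\|\le1/4+o(1)$ for $t\le T$. Hence $t_q>T$, and the stopped and unstopped trajectories agree up to time $T+L$. By Lemmas \ref{lem:rmt} and \ref{lem:reduction}, $t_q\le T+\ell_1$. So every user has stopped by time $T+L+\ell_1$.

Let $\omega(t)=\max_q\|\WF_q(\bX(t))-\bX_q(t)\|/v_q$ along the stopped trajectory. In one step $\bX_q$ moves by at most $\alpha v_q\omega(t)$, whether or not user $q$ has stopped. By (\ref{lip}), $\omega(t+1)\le(1+\alpha+\alpha\rho)\omega(t)$. Thus the final value of $\omega$ and the total displacement after time $T+L$ are at most $C\omega(T+L)$, where $C$ depends only on $\alpha$, $\rho$ and $\ell_1$.

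Apply (\ref{final}) at time $T+L$, with a tolerance that is a sufficiently small multiple of $\eta$. The claim follows from (\ref{gain}) and the Lipschitz continuity of the rates. \qed

\section{Proofs of Propositions \ref{prop:pareto} and \ref{prop:bounds}}\label{app:props}

\noindent\emph{Proposition \ref{prop:pareto}.}
Put $u=\snr_q^{-1}+\sum_ra_{qr}$ and $\Delta=\sum_ra_{qr}\delta_r\in(0,u)$. The function
\[
d\mapsto\frac12\log\Big(1+\frac{1+d}{u-\Delta}\Big)+\frac12\log\Big(1+\frac{1-d}{u+\Delta}\Big)
\]
is maximized on $[-1,1]$ at $d=\min(1,\Delta)=\delta_q$, where it equals $R_q^\star$. Its value at $d=0$ exceeds $\log(1+1/u)=R_q^{\rm flat}$, by strict convexity of $u\mapsto\log(1+1/u)$. \qed

\medskip\noindent\emph{Proposition \ref{prop:bounds}, part 1.}
Take a reliable code that uses $n$ complex dimensions, and let $a=a_{qr}>0$. Give receiver $q$ all messages except those of $q$ and $r$. Give receiver $r$ all messages except its own. By Fano's inequality, the two code rates sum to at most
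\[
\tfrac1nI(\mathbf x_q;\bH_{qq}\mathbf x_q+\bH_{rq}\mathbf x_r+\mathbf n)+\tfrac1nI(\mathbf x_r;\bH_{rr}\mathbf x_r+\mathbf n)+o(1).
\]
Phases do not affect the second term. For $c>0$,
\[
I(\mathbf x;\sqrt c\,\mathbf x+\mathbf n)=n\log c+h(\mathbf x+\mathbf n/\sqrt c)-h(\mathbf n).
\]
The left side is nondecreasing in $c$, and the middle term on the right is nonincreasing in $c$. Hence
\[
I(\mathbf x_r;\bH_{rr}\mathbf x_r+\mathbf n)\le I(\mathbf x_r;\bH_{rq}\mathbf x_r+\mathbf n)+n\max\{0,\log(1/a)\}.
\]
By the chain rule and the Gaussian entropy bound, the two rates therefore sum to at most
\[
\log(1+(1+a)\snr)+\max\{0,\log(1/a)\}\le\log(1+2\,\snr)+|\log a| .
\]
Sum over the pairs $(q,r(q))$. Each user is counted twice, which gives the bound.

\medskip\noindent\emph{Part 2.}
On subcarrier $k$ let $g_q=\snr\,[\bX_q]_{kk}$. The sum rate on that subcarrier is at most
\[
\sum_q\log\Big(1+\frac{g_q}{1+\sum_{r<q}g_r}\Big)=\log\Big(1+\sum_qg_q\Big).
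\]
Average over $k$ and apply Jensen's inequality. \qed

\end{document}
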